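\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\balpha}{{\bm{\alpha}}}
\newcommand{\bkappa}{{\bm{\kappa}}}
\newcommand{\brho}{{\bm{\rho}}}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\cpc}{cap}

\title{A Short Proof of the Generalized Permanent Inequality\\ of Anari and Oveis Gharan}
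\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For real stable polynomials $p,q$ with nonnegative coefficients, Anari and Oveis Gharan bounded $q(\partial\bz)p(\bz)|_{\bz=0}$ from both sides in terms of the capacities of $p$ and $q$, and found a sharper lower bound in the multilinear case.

We give a simpler proof of all three inequalities. The two lower bounds come from a single computation, which integrates a correlation inequality along a heat flow. It needs neither induction on the variables nor polarization. The upper bound is Jensen's inequality for an explicit distribution, and needs no minimax theorem. Every property of stable polynomials that we use is proved from the definition.
\end{abstract}

\section{Introduction}

Let $p,q\in\R[z_1,\dots,z_n]$ have nonnegative coefficients, and let $C_p(\bkappa)$ be the coefficient of $\bz^\bkappa=\prod_i z_i^{\kappa_i}$ in $p$. Our subject is the pairing
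\[
\langle p,q\rangle:=q(\partial\bz)p(\bz)|_{\bz=0}=\sum_{\bkappa\in\Z_+^n}\bkappa!\,C_p(\bkappa)C_q(\bkappa).
\]
Two examples show why one wants to estimate it.

\paragraph{Permanent:} Take a variable $z_{i,j}$ for each entry of a nonnegative square matrix $A$. The monomials shared by $p=\prod_i\sum_j A_{i,j}z_{i,j}$ and $q=\prod_j\sum_i z_{i,j}$ come from permutations, and $\langle p,q\rangle$ is the permanent of $A$.

\paragraph{Collisions:} If $p$ and $q$ are the generating polynomials of two independent random subsets of $\{1,\dots,n\}$, then $\langle p,q\rangle$ is the probability that the subsets coincide. For uniformly random bases of two matroids, it is proportional to the number of common bases.

\medskip
Let $\HH$ be the open upper half-plane. A polynomial in $n$ variables is \emph{stable} if it has no zero in $\HH^n$ or is identically zero. It is \emph{real stable} if its coefficients are also real. For $\balpha\geq0$, the \emph{capacity} of $p$ is
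\[
\cpc_\balpha(p):=\inf_{\bz>0}\frac{p(\bz)}{\bz^\balpha}.
\]
Gurvits \cite{Gur06} introduced capacity in his proof of the van der Waerden bound. He showed that $C_p(\bone)\geq e^{-n}\cpc_\bone(p)$ when $p$ is real stable and $n$-homogeneous. Anari and Oveis Gharan \cite{AO17} extended this from $q=z_1\cdots z_n$ to every real stable $q$, and deduced Schrijver's inequality \cite{Sch98} along with several approximation algorithms. Straszak and Vishnoi \cite{SV17a} independently obtained related bounds for multilinear polynomials. The extension remains in use, for instance in recent work on approximating the permanent \cite{Ana26}.

\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{AO17}.

\begin{theorem}[{Anari and Oveis Gharan \cite[Theorem 1.1]{AO17}}]\label{thm:main}
If $p,q\in\R[z_1,\dots,z_n]$ are real stable and have nonnegative coefficients, then
\begin{equation}\label{eq:main}
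\sup_{\balpha\geq0}\ e^{-\balpha}\balpha^\balpha\cpc_\balpha(p)\cpc_\balpha(q)
\ \leq\ \langle p,q\rangle\ \leq\
\sup_{\balpha\geq0}\ \balpha^\balpha\cpc_\balpha(p)\cpc_\balpha(q).
\end{equation}
If they are also multilinear, then
\begin{equation}\label{eq:multilinear}
\sup_{0\leq\balpha\leq1}\ (1-\balpha)^{1-\balpha}\balpha^\balpha\cpc_\balpha(p)\cpc_\balpha(q)\ \leq\ \langle p,q\rangle.
\end{equation}
\end{theorem}

In \cite{AO17} the product $\balpha^\balpha\cpc_\balpha(p)\cpc_\balpha(q)$ is written as $\inf_{\by,\bz>0}p(\by)q(\bz)/(\by\bz/\balpha)^\balpha$. The restriction $\balpha\leq1$ in \eqref{eq:multilinear} loses nothing, since a multilinear polynomial has capacity zero once some $\alpha_i>1$.

Our proof of the lower bounds follows the heat flow
\[
u(\bt,\by,\bz)=\exp\Big(\sum_i t_i\,\partial_{y_i}\partial_{z_i}\Big)\,p(\by)q(\bz),
\]
which connects $u(\bzero,\by,\bz)=p(\by)q(\bz)$ to $u(\bone,\bzero,\bzero)=\langle p,q\rangle$. Stability gives $u\,\partial_{t_i}u\geq\partial_{y_i}u\,\partial_{z_i}u$. We increase $\bt$ while keeping the variables optimally scaled. The first-order conditions for the scaling turn this inequality into an explicit lower bound on the growth rate of $u$. The constants in \eqref{eq:main} and \eqref{eq:multilinear} then appear as two values of one integral:
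\begin{equation}\label{eq:integral}
\exp\int_0^\alpha\log\frac{x}{1-\theta x}\,dx=
\begin{cases}
e^{-\alpha}\alpha^\alpha&\text{if }\theta=0,\\
(1-\alpha)^{1-\alpha}\alpha^\alpha&\text{if }\theta=1\text{ and }\alpha\leq1.
\end{cases}
\end{equation}

\paragraph{Earlier proofs.}
The proof in \cite{AO17} has three stages. First, \eqref{eq:multilinear} is obtained by induction on $n$ from an optimization lemma for bivariate polynomials. Second, the general lower bound is reduced to the multilinear one by polarization. This requires the Grace--Walsh--Szeg\H{o} theorem, a comparison of capacities, and a limit in the number of variables. Third, the upper bound is derived from Sion's minimax theorem.

The simplest later treatment we know is by Gurvits and Leake \cite{GL21}. They streamline and generalize the second stage, but they still polarize, and they quote \eqref{eq:multilinear} from \cite{AO17}. Straszak and Vishnoi \cite{SV17b} recast the induction of the first stage in terms of positive correlation.

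Here one computation, about as long as the first stage alone, replaces the first two stages, and an explicit choice of $\balpha$ replaces the third. From \cite{AO17} we keep the idea of treating $p(\by)q(\bz)$ as one bistable polynomial acted on by $\partial_{y_i}\partial_{z_i}$. The classical facts in Section~\ref{sec:prelim} also underlie the earlier proofs, and we include their proofs for completeness.

\paragraph{Related ideas.}
For bipartite matchings, integrating a correlation inequality along a family of Gibbs measures is a method of Csikv\'ari \cite{Csi16}. Dong and Jain \cite[Section 2]{DJ26} combine it with vertex weights that prescribe the marginals, in order to compare the permanent with a matching partition function. These are the closest arguments to ours that we know. Turning on an interaction at fixed marginals is an older device from statistical physics \cite{Ple82}. In the upper bound, the way we apply Jensen's inequality is taken from the entropy bound of Anari, Oveis Gharan, and Vinzant \cite{AOV21}; see also Gurvits \cite{Gur09}.

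\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} proves the two lemmas on stable polynomials that we need. Section~\ref{sec:lower} establishes both lower bounds of Theorem~\ref{thm:main}, and Section~\ref{sec:upper} establishes the upper bound.

\section{Preliminaries}\label{sec:prelim}

Products of vectors and inequalities between vectors are taken coordinatewise. We set $\bx^\balpha=\prod_i x_i^{\alpha_i}$, $e^{-\balpha}=\prod_i e^{-\alpha_i}$ and $\bkappa!=\prod_i\kappa_i!$, with $0^0=1$. A polynomial is \emph{multilinear} if it has degree at most one in each variable.

Besides Jensen's inequality and the continuity of the roots of a polynomial of fixed degree, we use three textbook facts.
\begin{itemize}
\item \emph{Hurwitz's theorem.} A coefficientwise limit of stable polynomials of bounded degree is stable.
\item \emph{The open mapping theorem.} A nonconstant holomorphic function on $\HH^n$ has open image. So a holomorphic function on $\HH^n$ with nonnegative imaginary part vanishes everywhere or nowhere.
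\item \emph{Lebesgue's theorem.} A nondecreasing function $\psi:[0,r]\to\R$ is differentiable almost everywhere, and $\psi(r)-\psi(0)\geq\int_0^r\psi'(s)\,ds$.
\end{itemize}

\subsection{Stable Polynomials}

Multiplying a variable by a positive number preserves stability. By Hurwitz's theorem, so does setting a variable to zero. As in \cite{AO17}, we call $F(\by,\bz)$ \emph{bistable} if $F(\by,-\bz)$ is real stable. By conjugation, a nonzero real stable polynomial has no zero in $(-\HH)^n$. Hence $p(\by)q(\bz)$ is bistable whenever $p$ and $q$ are real stable.

Part (a) of the next lemma is due to Lieb and Sokal \cite{LS81}. Part (b) is the Rayleigh inequality; see Br\"and\'en \cite{Bra07}.

\begin{lemma}\label{lem:stable}
Let $f\in\R[x_1,\dots,x_n]$ be real stable, and write $\partial_i$ for $\partial/\partial x_i$. For all $i,j$:
\begin{enumerate}
\item[(a)] $\exp(-t\,\partial_i\partial_j)f$ is real stable for every $t\geq0$;
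\item[(b)] $f\,\partial_i\partial_jf\leq\partial_if\,\partial_jf$ on $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $f\not\equiv0$. When the other variables are fixed in $\HH$, the roots $r_k$ of $f$ in $x_i$ lie outside $\HH$. Therefore
\begin{equation}\label{eq:pick}
\image\frac{\partial_if}{f}=\sum_k\image\frac1{x_i-r_k}\leq0\qquad\text{on }\HH^n.
\end{equation}

(a) Let $g=\partial_jf$; if $g\equiv0$ there is nothing to prove. The open mapping theorem, applied to $-g/f$, shows that $g$ is stable. By \eqref{eq:pick} for $f$ and for $g$, the function $f/g-t\,\partial_ig/g$ has nonnegative imaginary part on $\HH^n$. So $f-t\,\partial_ig=(1-t\,\partial_i\partial_j)f$ is stable, again by the open mapping theorem. Now apply Hurwitz's theorem to $(1-\frac tm\partial_i\partial_j)^mf$ as $m\to\infty$.

(b) By density it suffices to consider $\bx\in\R^n$ with $f(\bx)\neq0$. The imaginary part of $(\partial_if/f)(\bx+\ii\epsilon\,\mathbf{e}_j)$ is zero at $\epsilon=0$. By \eqref{eq:pick} and continuity it is nonpositive for small $\epsilon>0$. Differentiating at $\epsilon=0$ gives $\partial_j(\partial_if/f)(\bx)\leq0$, which is (b).
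\end{proof}

\subsection{Stability and Concavity}

The following well-known fact \cite{Gul97,BBL09} is needed only for the upper bound. The proof is G\aa rding's continuity argument \cite{Gar59}.

\begin{lemma}\label{lem:concave}
If $q\not\equiv0$ is real stable and has nonnegative coefficients, then $\log q$ is concave on the open positive orthant.
\end{lemma}

\begin{proof}
Fix $\ba>0$ and let $d=\deg q$. For $\bw\in\C^n$, consider the polynomial $h_\bw(x)=x^dq(\ba+\bw/x)$. It has degree $d$ and leading coefficient $q(\ba)>0$, so its roots depend continuously on $\bw$.

For $\bw\in\HH^n$, no root is real. Indeed, if $x\neq0$ is real then $\ba+\bw/x\in\pm\HH^n$. As for $x=0$, the polynomial $\bw\mapsto h_\bw(0)$ is the degree $d$ part of $q$, so it is nonzero. It is the limit of the stable polynomials $\bw\mapsto h_\bw(x)$ as $x\downarrow0$, so it has no zero in $\HH^n$.

The roots $r$ of $q(\ba+r\bone)$ are real by stability, and negative because $q$ is positive on the open positive orthant. So for $\bw=\ii\bone$, the roots $x=\ii/r$ of $h_\bw$ lie in $-\HH$. By connectedness the same holds for all $\bw\in\HH^n$. Letting $\bw\to\bb\in\R^n$, we see that the real polynomial $h_\bb$ has no root in $\HH$, so its roots $x_1,\dots,x_d$ are real. Thus $q(\ba+r\bb)=q(\ba)\prod_k(1-x_kr)$, and the second derivative of its logarithm at $r=0$ is $-\sum_kx_k^2\leq0$.
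\end{proof}

\section{The Lower Bound}\label{sec:lower}

By \eqref{eq:integral}, the next theorem with $P=p(\by)q(\bz)$ gives the left inequality of \eqref{eq:main} when $\theta=0$, and gives \eqref{eq:multilinear} when $\theta=1$. It also contains the bistable versions of these bounds \cite[Theorems 4.1 and 4.2]{AO17}.

\begin{theorem}\label{thm:lower}
Let $P(y_1,\dots,y_n,z_1,\dots,z_n)$ be bistable with nonnegative coefficients, let $\balpha\geq0$, and put $c=\inf_{\by,\bz>0}P(\by,\bz)/(\by\bz)^\balpha$. Suppose either that $\theta=0$, or that $\theta=1$, $P$ is multilinear and $\balpha\leq1$. Then
\[
\sum_{\bkappa\in\Z_+^n}\bkappa!\,C_P(\bkappa,\bkappa)\ \geq\ c\,\prod_{i=1}^n\exp\int_0^{\alpha_i}\log\frac{x}{1-\theta x}\,dx.
\]
\end{theorem}

For a polynomial $F(\by,\bz)$, define the polynomial
\[
u_F(\bt,\by,\bz):=\exp\Big(\sum_it_i\,\partial_{y_i}\partial_{z_i}\Big)F=\sum_{\bkappa\in\Z_+^n}\frac{\bt^\bkappa}{\bkappa!}\,\partial_\by^\bkappa\partial_\bz^\bkappa F(\by,\bz).
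\]
It has nonnegative coefficients if $F$ does, and the sum in Theorem~\ref{thm:lower} is $u_P(\bone,\bzero,\bzero)$. Stability enters only through the following correlation inequality.

\begin{lemma}\label{lem:correlation}
Let $F$ be bistable and let $u=u_F$. Suppose either that $\theta=0$, or that $\theta=1$ and $F$ is multilinear. Then for all $i$, all $\bt\geq0$ and all $\by,\bz\in\R^n$,
\begin{equation}\label{eq:correlation}
(u-\theta\,t_i\,\partial_{t_i}u)\,\partial_{t_i}u\ \geq\ \partial_{y_i}u\,\partial_{z_i}u.
\end{equation}
\end{lemma}

We deduce the theorem first, and prove the lemma in Section~\ref{sec:correlation}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $c>0$. We may also assume that every $\alpha_i>0$: if $\alpha_i=0$, then setting $y_i=z_i=0$ preserves the hypotheses and the right side, and does not increase the left side.

\medskip\noindent\textbf{The interpolation.}
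For $\ba,\bb>0$, define the rescaling $F^{\ba,\bb}(\by,\bz)=F(\ba\by,\bb\bz)/(\ba\bb)^\balpha$. By the chain rule,
\begin{equation}\label{eq:scaling}
u_{F^{\ba,\bb}}(\bt,\bone,\bone)=\frac{u_F(\bt\ba\bb,\ba,\bb)}{(\ba\bb)^\balpha}.
\end{equation}
Let $\cF$ be the coefficientwise closure of $\{P^{\ba,\bb}:\ba,\bb>0\}$. This set is invariant under rescaling, and $\inf_{F\in\cF}F(\bone,\bone)=c$. Its members have nonnegative coefficients, are bistable by Hurwitz's theorem, and are multilinear if $P$ is. For $0\leq s<1$, let
\[
\rho_i(s):=\frac{s\,(1-\theta\alpha_is)}{\alpha_i(1-s)^2},
\qquad\qquad
\psi(s):=\min_{F\in\cF}\ \log u_F(\brho(s),\bone,\bone).
\]
The minimum is attained: $u_F(\brho(s),\bone,\bone)$ is at least $F(\bone,\bone)$, the sum of the coefficients of $F$, so its sublevel sets in $\cF$ are compact. Since $\theta\alpha_i\leq1$, the ratio $(1-\theta\alpha_is)/(1-s)$ is nondecreasing, and so $\rho_i$ increases strictly from $0$ to $\infty$. Hence $\psi$ is nondecreasing, and $\psi(0)=\log c$.

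\medskip\noindent\textbf{The derivative.}
Fix $s\in(0,1)$ at which $\psi$ is differentiable, and let $F$ attain the minimum there. Evaluate $u=u_F$ and its derivatives at $(\brho(s),\bone,\bone)$, and define $\sigma_i\geq0$ by
\[
\rho_i(s)\,\frac{\partial_{t_i}u}{u}=\alpha_i\sigma_i.
\]
For $\bt=\brho(s)$, the quantity \eqref{eq:scaling} is smallest at $\ba=\bb=\bone$. Setting its logarithmic derivatives in $a_i$ and $b_i$ to zero gives
\[
\frac{\partial_{y_i}u}{u}=\frac{\partial_{z_i}u}{u}=\alpha_i(1-\sigma_i).
\]
After multiplication by $\rho_i(s)/u^2$, inequality \eqref{eq:correlation} therefore reads
\[
(1-\theta\alpha_i\sigma_i)\,\alpha_i\sigma_i\ \geq\ \rho_i(s)\,\alpha_i^2(1-\sigma_i)^2.
\]
If $\sigma_i<1$, this says exactly that $\rho_i(\sigma_i)\geq\rho_i(s)$, which is the reason for our choice of $\rho_i$. So in every case $\sigma_i\geq s$. The function $r\mapsto\log u_F(\brho(r),\bone,\bone)$ lies above $\psi$ and touches it at $s$, so the two have the same derivative there. That is,
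\begin{equation}\label{eq:derivative}
\psi'(s)=\sum_i\alpha_i\sigma_i\,(\log\rho_i)'(s)\ \geq\ \sum_i\alpha_is\,(\log\rho_i)'(s).
\end{equation}

\medskip\noindent\textbf{The integral.}
Let $0<r<1$. We apply Lebesgue's theorem and integrate the right side of \eqref{eq:derivative} by parts. Since $s\log\rho_i(s)\to0$ as $s\to0$, this gives
\[
\psi(r)\ \geq\ \log c+\sum_i\alpha_i\Big(r\log\rho_i(r)-\int_0^r\log\rho_i(s)\,ds\Big).
\]
On the other hand, take $F=P^{\ba,\ba}$ with $a_i=\rho_i(r)^{-1/2}$ in the definition of $\psi(r)$. By \eqref{eq:scaling},
\[
\psi(r)\ \leq\ \log u_P(\bone,\ba,\ba)+\sum_i\alpha_i\log\rho_i(r).
\]
As $r\to1$, we have $\ba\to\bzero$ and $(1-r)\log\rho_i(r)\to0$. Comparing the two bounds, we obtain
\[
u_P(\bone,\bzero,\bzero)\ \geq\ c\,\prod_i\exp\Big(-\alpha_i\int_0^1\log\rho_i(s)\,ds\Big).
\]
Finally, since $\int_0^1\log(1-s)\,ds=\int_0^1\log s\,ds$,
\[
-\alpha_i\int_0^1\log\rho_i(s)\,ds
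=\alpha_i\int_0^1\log\frac{\alpha_is}{1-\theta\alpha_is}\,ds
=\int_0^{\alpha_i}\log\frac{x}{1-\theta x}\,dx.\qedhere
\]
\end{proof}

\subsection{The Correlation Inequality}\label{sec:correlation}

\begin{proof}[Proof of Lemma~\ref{lem:correlation}]
For fixed $\bt\geq0$, the polynomial
\[
u(\bt,\by,-\bz)=\exp\Big(-\sum_jt_j\,\partial_{y_j}\partial_{z_j}\Big)\big[F(\by,-\bz)\big]
\]
is real stable by Lemma~\ref{lem:stable}(a). Apply Lemma~\ref{lem:stable}(b) to it in the variables $y_i,z_i$. Undoing the sign change reverses the inequality, so $u\,\partial_{y_i}\partial_{z_i}u\geq\partial_{y_i}u\,\partial_{z_i}u$. As $\partial_{y_i}\partial_{z_i}u=\partial_{t_i}u$, this is \eqref{eq:correlation} with $\theta=0$.

If $F$ is multilinear, then $u=v+t_i\,\partial_{y_i}\partial_{z_i}v$, where $v=u|_{t_i=0}$, and $\partial_{y_i}\partial_{z_i}v$ involves neither $y_i$ nor $z_i$. So $u-t_i\,\partial_{t_i}u=v$, and none of $\partial_{t_i}u$, $\partial_{y_i}u$, $\partial_{z_i}u$ depends on $t_i$. Hence \eqref{eq:correlation} with $\theta=1$ is the case $\theta=0$ evaluated at $t_i=0$.
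\end{proof}

\section{The Upper Bound}\label{sec:upper}

Since $\bkappa!\leq\bkappa^\bkappa$, the next theorem gives the right inequality of \eqref{eq:main}, which is all that remains of Theorem~\ref{thm:main}. It is \cite[Theorem 5.1]{AO17} with an explicit choice of $\balpha$. If the sum $Z$ below is zero, then $\langle p,q\rangle=0$ and there is nothing to prove.

\begin{theorem}\label{thm:upper}
Let $p,q\in\R[z_1,\dots,z_n]$ have nonnegative coefficients, and let $q$ be real stable. Suppose that $Z:=\sum_\bkappa\bkappa^\bkappa C_p(\bkappa)C_q(\bkappa)$ is positive, and let $\balpha$ be the mean of the probability distribution $\mu(\bkappa)=\bkappa^\bkappa C_p(\bkappa)C_q(\bkappa)/Z$. Then
\[
Z\ \leq\ \balpha^\balpha\cpc_\balpha(p)\cpc_\balpha(q).
\]
\end{theorem}

\begin{proof}
Fix $\by,\bz>0$. Below, $\bkappa$ ranges over the support of $\mu$, so $\kappa_i=0$ whenever $\alpha_i=0$. By concavity of the logarithm,
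\[
p(\by)\ \geq\ \sum_\bkappa\mu(\bkappa)\,\frac{C_p(\bkappa)\,\by^\bkappa}{\mu(\bkappa)}\ \geq\ \by^\balpha\prod_\bkappa\Big(\frac{C_p(\bkappa)}{\mu(\bkappa)}\Big)^{\mu(\bkappa)}.
\]
Let $\bx_\bkappa$ be the vector whose $i$-th coordinate is $\kappa_iz_i/\alpha_i$ if $\alpha_i>0$, and $z_i$ otherwise. Then $\bz=\sum_\bkappa\mu(\bkappa)\bx_\bkappa$, and keeping a single monomial of $q$ gives $q(\bx_\bkappa)\geq C_q(\bkappa)\,\bkappa^\bkappa\bz^\bkappa/\balpha^\bkappa$. By Lemma~\ref{lem:concave} and Jensen's inequality, extended to the closed orthant by continuity,
\[
q(\bz)\ \geq\ \prod_\bkappa q(\bx_\bkappa)^{\mu(\bkappa)}\ \geq\ \frac{\bz^\balpha}{\balpha^\balpha}\prod_\bkappa\big(\bkappa^\bkappa C_q(\bkappa)\big)^{\mu(\bkappa)}.
\]
Multiplying the two displays and using the definition of $\mu$, we get $\balpha^\balpha p(\by)q(\bz)/(\by\bz)^\balpha\geq\prod_\bkappa Z^{\mu(\bkappa)}=Z$. Taking the infimum over $\by$ and $\bz$ proves the theorem.
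\end{proof}

\end{document}
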